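\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\Eq}[1]{(\ref{#1})}
\newcommand{\Sec}[1]{\S\ref{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}
\title{Normal Forms and Optimal Stability Times for\\ Symplectic Maps with Twist Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study analytic, near-integrable, four-dimensional symplectic maps whose frequency map is singular. Near a resonant fold or cusp, the Hamiltonian normal form of Dullin, Ivanov and Meiss is completed to one with error $e^{-c/\sqrt\eps}$. For a fold or a generic cusp of any slope, this Hamiltonian has invariant tori that hold orbits of the map near the singular point for $e^{c/\sqrt\eps}$ iterates. We then remove the resonance condition. Under hypotheses that allow folds, cusps and indefinite twist, the actions of every orbit change by at most $1/|\log\eps|$ during $\exp(\eps^{-1/2}|\log\eps|^{-a})$ iterates. The exponent $1/2$ is optimal for this class. It was previously known for quasi-convex systems, while the steep Nekhoroshev theorem gives at most $1/12$ at a fold and $1/18$ at a cusp.
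\end{abstract}

\section{Introduction}\label{sec:intro}

An integrable symplectic map leaves its actions $I$ fixed and advances its angles by a frequency $\Omega(I)$, which is the gradient of a kinetic energy $T$. The twist matrix $D\Omega$ governs the response to a perturbation of size $\eps$. If the twist is definite, a resonant orbit is confined because its averaged energy has an extremum. In four dimensions the twist can also be indefinite, and generically it is singular along curves on which the frequency map has folds and cusps \cite{AGV85}. Energy alone then no longer bounds the actions.

Dullin, Ivanov and Meiss \cite{DIM06} derived a normal form for a fold or cusp close to a resonance, generalizing the area-preserving case \cite{Sim98}. They showed that an iterate of the map is approximated by a flow with two degrees of freedom, with an error that is a power of $\eps$. The map therefore has an approximate energy integral. The flow depends on the slope $\tan\alpha$ of the singularity, and their averaging analysis concerns small $\alpha$. The case of arbitrary slope was left open.

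The long-time behavior of such maps is the subject of Nekhoroshev theory \cite{Nek77}, which bounds the actions for times $\exp(c\eps^{-\theta})$. A four-dimensional map corresponds to a flow with three degrees of freedom \cite{KP94}. For quasi-convex flows of this dimension the classical exponent is $\theta=1/6$ \cite{Loc92,Pos93}; a direct proof for maps, with longer times close to a resonance, is in \cite{GV24}. Yu and Li recently raised it to $1/3$ at the same confinement radius \cite{YL26a}. By allowing a larger radius, Bounemoura and Marco had approached $1/4$ \cite{BM11}, and Zhang and Zhang had approached $1/2$ \cite{ZZ17}, which is optimal by an example of Bessi \cite{Bes96}.

Much less is known without convexity. The theorem of Guzzo, Chierchia and Benettin \cite{GCB16} gives $\theta=1/(6\alpha_1)$, where $\alpha_1$ is the first steepness index. This index is at least two at a fold and at least three at a cusp, so $\theta\le1/12$ and $\theta\le1/18$, respectively. For a nonsingular, indefinite Hessian that need not be steep, Yu and Li obtain every $\theta<1/4$ after removing a small set of initial actions \cite{YL26b}.

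In this paper we show that twist singularities do not lower the optimal exponent. First, the normal form of \cite{DIM06} holds with exponentially small error once higher order terms are added to its Hamiltonian (Theorem~\ref{thm:nf}). This step is an application of Neishtadt's averaging method \cite{Nei84}. Second, for any slope the normal form has invariant tori that confine orbits of the map for $e^{c/\sqrt\eps}$ iterates (Theorem~\ref{thm:local}). Our main result, Theorem~\ref{thm:global}, applies to all orbits: their actions move by at most $\rho$ during $\exp(\rho^a/\sqrt\eps)$ iterates, for a range of small radii $\rho$. The degeneracy of $T$ affects only the number $a$. As in \cite{BM11,ZZ17}, the longer time is obtained at a larger radius than the classical one.

The plan of the main proof comes from \cite{ZZ17}: away from resonances of logarithmic order one applies a second stability estimate to the normal form, and an orbit that drifts along a resonance must meet a double resonance. Convexity enters both steps there. For us the main difficulty is the first. At distances close to $\sqrt\eps$ from a resonance, averaging makes large changes in the higher derivatives of $T$, and it is these derivatives that give steepness. We recover steepness by continuing the averaged Hamiltonian analytically around the resonance.

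We describe the singularities and our hypotheses in \Sec{sec:sing} and derive the normal form in \Sec{sec:nf}. The resonant fold and cusp are treated in \Sec{sec:local}, and general orbits in \Sec{sec:global}. Two analytic lemmas are proved in the appendices.

\section{Singularities of the Frequency Map}\label{sec:sing}

Let $F:(\vphi,I)\mapsto(\vphi',I')$, with $\vphi\in\T^2=\R^2/\Z^2$, be the exact symplectic map generated by
\begin{equation}\label{eq:gen}
 S(\vphi,I')=\ip{\vphi}{I'}+T(I')+\eps S_1(\vphi,I')
\end{equation}
through $I=\partial_\vphi S$ and $\vphi'=\partial_{I'}S$. Fix a closed disk $\cD\subset\R^2$ and $\sigma>0$. We assume that $T$ and $S_1$ are real for real arguments and holomorphic when $|{\rm Im}\,\vphi|<\sigma$ and $I$ is within $\sigma$ of $\cD$. On this domain $T$ is bounded and $|S_1|\le1$. The function $S_1$ may depend on $\eps$.

We write $\Omega=DT$ and $Q=D^2T$. The \emph{singular set} is $\{\det Q=0\}$, and its image under $\Omega$ is the \emph{caustic}. Norms are Euclidean, $\ip{\cdot}{\cdot}$ is bilinear, and $B(P,r)$ is a real or complex ball as indicated. The positive constants $c$ and $C$ may change from line to line, but never depend on $\eps$ or $S_1$.

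\subsection{Folds and Cusps}\label{sec:foldcusp}

Suppose that $0\in\cD$ and $Q(0)$ has rank one. Let $e=(\cos\alpha,\sin\alpha)$ span its range and $e^\perp=(-\sin\alpha,\cos\alpha)$ its kernel, and put $I=x_1e+x_2e^\perp$. Write $\Omega(0)=\omega^*+\delta$, where $\omega^*$ is rational with common denominator $N$ and $\delta$ is a small detuning. At a fold or cusp,
\begin{equation}\label{eq:taylor}
 T(I)=T(0)+\ip{\omega^*+\delta}{I}+T_0(x)+\cdots,
\end{equation}
where, as in \cite{DIM06},
\begin{align*}
 T_0&=\lambda_0x_1^2+\kappa_0x_2^3, & \lambda_0\kappa_0&\ne0, & q&=3\quad\text{(fold)},\\
 T_0&=\lambda_0(x_1+\rho_0x_2^2)^2+\mu_0x_2^4, & \lambda_0\rho_0\mu_0&\ne0, & q&=4\quad\text{(cusp)}.
\end{align*}
If $x_1$ has weight $1/2$ and $x_2$ has weight $1/q$, then $T_0$ has weight one, and the omitted monomials have weight at least $3/2-1/q$.

\subsection{Steepness and Straight Caustics}\label{sec:hyp}

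For the global result we do not prescribe the type of the singularities. Instead we assume the following on a real neighborhood of $\cD$.
\begin{itemize}
\item[(H1)] $T$ is not affine on any line segment, and $\Omega$ is not constant on any arc.
\item[(H2)] If an arc of the singular set is mapped by $\Omega$ into a line $\ip{v}{\omega}+b=0$, $|v|=1$, then this line is Diophantine: for some $c,\tau>0$,
\[
 |(k,m)\times(v,b)|\ge c|k|^{-\tau}\quad\text{for all }(k,m)\in\Z^2\times\Z,\ k\neq0 .
\]
\end{itemize}
Condition (H1) is the form that Nekhoroshev's steepness takes here \cite{Nie06}. Condition (H2) is vacuous unless the caustic has a straight piece. Both hold near a fold whose caustic is not straight, and near a cusp with $\lambda_0\rho_0^2+\mu_0\ne0$. They also hold for the polynomial fold \Eq{eq:taylor} without higher terms when $\tan\alpha$ is Diophantine, and for any $T$ with definite Hessian.

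For a real unit vector $v$ define
\begin{equation}\label{eq:N}
 \cN(I,v)=\min_{w\in\R^2,\,|w|=1}\big(|\ip{v}{Q(I)w}|+|\ip{w}{Q(I)w}|\big).
\end{equation}
This function is Lipschitz. It vanishes only if $\det Q=0$ or $\ip{v}{Qv}=0$, because a nonzero vector $Qw$ that is orthogonal to both $v$ and $w$ forces $w=\pm v$. We need a quantitative version of the hypotheses, which we obtain by the subanalytic method of \cite{Nie06}. We enlarge $\cD$ slightly whenever necessary.

\begin{lem}\label{lem:loj}
Assume (H1) and (H2). There is an integer $p\ge5$ such that the following hold for all small $r$ and each path $\Gamma\subset\cD$ of diameter at least $r$.
\begin{itemize}
\item[(a)] $\Omega(\Gamma)$ has diameter at least $r^p$.
\item[(b)] If $(k,m)\in\Z^3$ and $0<|k|\le1/r$, then at some point of $\Gamma$,
\[
 |k|^{-1}|\ip{k}{\Omega(I)}+m|+\cN(I,k/|k|)\ge r^p .
\]
\item[(c)] $\max_{2\le j\le p}|\partial_w^jT(I)|\ge c$ for all $I\in\cD$ and all real unit vectors $w$.
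\end{itemize}
\end{lem}

\begin{proof}
The compact sets of pairs $(I,w)$ on which the derivatives of orders $2,\dots,j$ vanish are nested, and by (H1) their intersection is empty. This gives (c).

The singular set has no interior, since otherwise $\Omega$ would be constant on arcs. It is therefore a finite union of points and analytic arcs, and only finitely many lines contain the image of one of these arcs. Call such lines exceptional. If the line $(v,b)$ is not exceptional, then
\[
 W(I)=|\ip{v}{\Omega(I)}+b|+\cN(I,v)
\]
has finitely many zeros. Indeed, its zero set is analytic and would otherwise contain an arc. On a subarc we would have $\det Q\ne0$ and $\ip{v}{Qv}=0$. The tangent is also orthogonal to $Qv\ne0$, so it is parallel to $v$. The subarc would be a segment on which $T$ is affine, contrary to (H1).

By (H2) there is an integer $\tau'$ such that the pairs $(v,b)=(k,m)/|k|$ in (b) are at distance at least $r^{\tau'}$ from the exceptional ones. We may also assume $|b|\le1+\sup|\Omega|$. Minimize
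\[
 \max_{0\le s\le r/2}\ \min_{|P-I|=s}W(P)
\]
over $I\in\cD$ and over all $(v,b)$ with these two properties. The expression is continuous and positive, because some circle avoids the zeros of $W$. By compactness its minimum is positive. The minimum is a globally subanalytic function of $r$, so it is bounded below by a power of $r$ \cite{BiM88,vdD86}. Since $\Gamma$ meets every circle of radius at most $r/2$ about one of its points, (b) follows. The same argument with $W(P)=|\Omega(P)-\Omega(I)|$ gives (a).
\end{proof}

\section{Normal Form}\label{sec:nf}

We embed $F$ in a flow, average the flow, and then apply the scaling appropriate to the singularity. Hypotheses (H1) and (H2) are not needed until \Sec{sec:global}.

\subsection{Suspension}

Let $\Theta(t)$ be smooth, equal to $0$ near $t=0$ and to $1$ near $t=1$. The generating functions $\ip{\vphi^0}{I}+tT(I)+\eps\Theta(t)S_1(\vphi^0,I)$ join the identity to $F$. The resulting isotopy is the flow of
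\begin{equation}\label{eq:susp}
 H=T(I)+f(\vphi,I,t),\qquad f=\eps\Theta'(t)S_1(\vphi^0,I),
\end{equation}
where $\vphi^0$ solves $\vphi=\vphi^0+t\Omega(I)+\eps\Theta(t)\partial_IS_1(\vphi^0,I)$. By contraction, $f$ is holomorphic in $(\vphi,I)$ on a smaller, fixed domain. It extends to a smooth function of period one in $t$, and $F$ is the time-one map.

Let $G\subset\C^2$ be bounded and invariant under conjugation, and let $G_r$ be its open $r$-neighborhood. For $f=\sum f_{km}(I)e^{2\pi i(\ip{k}{\vphi}+mt)}$ we use the norm
\[
 \|f\|_{r,s}=\sum_{k,m}e^{2\pi s|k|}\sup_{G_r}|f_{km}| .
\]
Two integrations by parts in $t$ show that the perturbation in \Eq{eq:susp} has norm at most $C\eps$, for a fixed $s>0$, whenever $G_r$ is close enough to $\cD$.

\subsection{Averaging}

We use P\"oschel's normal form lemma \cite{Pos93}. Since we need it on general complex domains, a proof is included in Appendix~\ref{app:avg}. For a subgroup $\cL\subset\Z^3$, let $f_\cL$ be the part of $f$ with harmonics $(k,m)\in\cL$.

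\begin{lem}\label{lem:avg}
Let $h(I)$ and $f$ be real analytic on $G_r$, with $Dh$ bounded and $\|f\|_{r,s}\le\mu$. Suppose that
\[
 |\ip{k}{Dh}+m|\ge\gamma\quad\text{on $G_r$ whenever }(k,m)\notin\cL,\ |k|\le K,
\]
and that $K\ge C$ and $\mu\le c\gamma r/K$. Then a real, time-periodic canonical transformation, defined on the domain with widths $(r/2,s/2)$, takes $h+f$ to $h+g+f_*$. Here $g=g_\cL$ and, on that domain,
\[
 \|g\|\le2\mu,\qquad \|g-f_\cL\|\le C\mu\Big(\frac{\mu}{\gamma r}+e^{-cK}\Big),\qquad \|f_*\|\le\mu e^{-cK}.
\]
The transformation moves the actions by at most $C\mu/\gamma$ and the angles by at most $C\mu/(\gamma r)$. Its image contains all real points with actions in $G_{r/4}$. The constants depend only on $s$.
\end{lem}

An important special case occurs near a rational frequency $\omega^*$ with denominator $N$. Suppose that
\begin{equation}\label{eq:rescond}
 |\Omega-\omega^*|\le\eta\ \text{ on }G_r,\qquad \eps\le c\eta r,\qquad N\eta\le c .
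\end{equation}
The lemma applies to \Eq{eq:susp} with $\cL=\{(k,m):\ip{k}{\omega^*}+m=0\}$, $\gamma=1/(2N)$ and $K=1/(2N\eta)$. The function $g$ then depends only on $I$ and $\vphi-\omega^*t$. In these rotating angles the Hamiltonian is $\mathcal H+f_*$, where
\begin{equation}\label{eq:resH}
 \mathcal H=T(I)-T(P)-\ip{\omega^*}{I-P}+g
\end{equation}
is autonomous and $P$ is any fixed point of $G$. Cauchy estimates give
\begin{equation}\label{eq:drift}
 |d\mathcal H/dt|=|\{\mathcal H,f_*\}|\le C\eta\,\eps\,e^{-c/(N\eta)}
\end{equation}
along real orbits with actions in $G_{r/4}$.

\subsection{Scaling at a Fold or Cusp}

In the setting of \Sec{sec:foldcusp} we use the scaling of \cite{DIM06},
\begin{equation}\label{eq:scale}
 I=\sqrt\eps\,(J_1e+\nu^{-1}J_2e^\perp),\qquad
 \delta=\sqrt\eps\,(\chi_1e+\nu\chi_2e^\perp),\qquad \nu=\eps^{1/2-1/q},
\end{equation}
but keep the original angles. In the time $\sqrt\eps\,t$, a Hamiltonian $\eps H(\vphi,J)$ generates the noncanonical equations
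\begin{equation}\label{eq:flow}
 \dot\vphi=H_{J_1}e+\nu H_{J_2}e^\perp,\qquad
 \dot J_1=-\ip{e}{\partial_\vphi H},\qquad
 \dot J_2=-\nu\ip{e^\perp}{\partial_\vphi H}.
\end{equation}
Let $\bar U(\vphi)$ be the part of $S_1(\vphi,0)$ with harmonics $k$ such that $\ip{k}{\omega^*}\in\Z$.

\begin{thm}\label{thm:nf}
Fix $M$, and let $|\chi|\le M$ and $\eps$ be small. There is a symplectic change of variables, moving $I$ by $O(\eps)$ and $\vphi$ by $O(\sqrt\eps)$, and a Hamiltonian
\begin{equation}\label{eq:Heps}
 H_\eps=\ip{\chi}{J}+T_0(J)+\bar U(\vphi)+O(\nu),
\end{equation}
holomorphic for $|{\rm Im}\,\vphi|<s/2$ and $|J_1|,|J_2|<M$, with the following property. On the real part of this domain, $F$ differs by $O(e^{-c/\sqrt\eps})$ from the time-$\sqrt\eps$ map of \Eq{eq:flow} for $H_\eps$ followed by the translation $\vphi\mapsto\vphi+\omega^*$. This translation commutes with the flow, and $H_\eps$ changes by $O(e^{-c/\sqrt\eps})$ in one iterate. The constants do not depend on $\alpha$ or $\chi$.
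\end{thm}

\begin{proof}
Let $G$ be the complex polydisk $|J_1|,|J_2|<M+1$, and let $r=\sqrt\eps$. By \Eq{eq:taylor} and \Eq{eq:scale}, on a slightly larger polydisk,
\[
 T(I)-T(0)-\ip{\omega^*}{I}=\eps\big(\ip{\chi}{J}+T_0(J)+O(\nu)\big).
\]
Differentiating shows that $\Omega-\omega^*=O(\sqrt\eps)$ on $G_r$, even though $x_2$ is as large as $\eps^{1/q}$. Thus \Eq{eq:rescond} holds with $\eta$ a large multiple of $\sqrt\eps$, and we set $H_\eps=\mathcal H/\eps$ with $P=0$.

On this domain $f=\eps\Theta'(t)S_1(\vphi-t\omega^*,0)+O(\eps^{1+1/q})$. Since $\int_0^1\Theta'\,dt=1$, the resonant part of $f$ is $\eps\bar U+O(\eps^{1+1/q})$ in the rotating angles. Moreover $g-f_\cL=O(\eps^{3/2})$ and $\eps^{1/q}\le\nu$. This proves \Eq{eq:Heps}. The harmonics of $g$ satisfy $\ip{k}{\omega^*}\in\Z$, which gives the symmetry. The error estimates follow from Gronwall's inequality over one unit of time and from \Eq{eq:drift}.
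\end{proof}

The first three terms of \Eq{eq:Heps} form the Hamiltonian of \cite{DIM06}. In particular, $F^N$ is exponentially close to the time-$N\sqrt\eps$ map of the completed flow.

\section{Confinement at a Resonant Fold or Cusp}\label{sec:local}

The level sets of $T_0$ are unbounded for a fold, and also for a cusp with $\lambda_0\mu_0<0$. Conservation of $H_\eps$ therefore does not by itself confine an orbit. We show that invariant tori close off the unbounded branches, with no arithmetic condition on $\alpha$.

\begin{thm}\label{thm:local}
Let $T$ have a fold, or a cusp with $\lambda_0\rho_0^2+\mu_0\ne0$. For every $M$ there are $M',c,\eps_0>0$, independent of $\alpha$, with the following property. If $|\chi|\le M$ and $\eps\le\eps_0$, then each orbit of $F$ that starts with $|J|\le M$ satisfies
\[
 |x_1|\le M'\eps^{1/2},\qquad |x_2|\le M'\eps^{1/q}\qquad\text{for }|n|\le e^{c/\sqrt\eps}.
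\]
For the flow of $H_\eps$ the same bounds hold for all time.
\end{thm}

\subsection{Invariant Tori: Arbitrary $\alpha$}

We use Moser's small twist theorem in its analytic form \cite[\S\S32--34]{SM71}. Consider a real analytic map
\[
 (\theta,y)\mapsto(\theta+\theta_0+\gamma y+f_1,\ y+f_2),\qquad 0<\gamma\le1,
\]
on a fixed complex neighborhood of an annulus, and suppose that every graph over the circle meets its image. If $(|f_1|+|f_2|)/\gamma$ is below a threshold independent of $\gamma$ and $\theta_0$, then the map has an invariant graph on which it is conjugate to a rotation. The parametrization of this graph is analytic and uniformly close to that of a circle $y={\rm const}$ on a strip of fixed width.

Choose a large constant $\Lambda$ and put
\[
 J_1=\Lambda^{q/2}X,\qquad J_2=\Lambda Y,\qquad \hat\nu=\Lambda^{q/2-1}\nu,\qquad \hat H=\Lambda^{-q}H_\eps .
\]
Up to a constant change of time, \Eq{eq:flow} keeps its form with $\hat\nu$ in place of $\nu$. We fix $\Lambda$ first, apply Theorem~\ref{thm:nf} on a large enough polydisk, and then take $\eps$ small. On any fixed complex domain in $(X,Y)$ we then have $\hat H=T_0(X,Y)+O(\Lambda^{-1})$. The orbits in question start near $(X,Y)=0$ with energy $\hat H=E=O(\Lambda^{-1})$.

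Away from the origin, the real zero set of $T_0$ consists of the branches $X=\xi(Y)$ given by
\[
 \xi=\pm(-\kappa_0Y^3/\lambda_0)^{1/2}\qquad\text{or}\qquad
 \xi=\big(-\rho_0\pm(-\mu_0/\lambda_0)^{1/2}\big)Y^2 ,
\]
wherever these are real. On each branch $\partial_XT_0\ne0$ and $\xi''\ne0$; for the cusp the latter is the assumption $\lambda_0\rho_0^2+\mu_0\ne0$. If $X_0$ is large, an orbit can leave the box $|X|\le X_0$, $|Y|\le2$ only by crossing the band $1\le|Y|\le2$ along one of these branches. If there are none, the energy confines the orbit.

Near a branch the energy surface is a graph $X=\xi(Y)+b(\vphi,Y)$, with $b=O(\Lambda^{-1})$ on a fixed complex domain. On it $\hat H_Y=-\hat H_X\Xi$, where $\Xi=\xi'+b_Y$, and $\partial_\vphi\hat H=-\hat H_X\partial_\vphi b$. After division by $\hat H_X$ the equations become
\[
 \dot\vphi=e-\hat\nu\,\Xi\,e^\perp,\qquad \dot Y=\hat\nu\ip{e^\perp}{\partial_\vphi b}.
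\]
Assume $\cos^2\alpha\ge1/2$; otherwise interchange the two angles. Then
\[
 \frac{d\vphi_2}{d\vphi_1}=\frac{\sin\alpha-\hat\nu\Xi\cos\alpha}{\cos\alpha+\hat\nu\Xi\sin\alpha}
 =\tan\alpha-\frac{\hat\nu\,\Xi}{\cos^2\alpha}+O(\hat\nu^2).
\]
The return map $\cP$ to the section $\vphi_1=0$ is therefore
\begin{equation}\label{eq:return}
 \vphi_2\mapsto\vphi_2+\tan\alpha-\frac{\hat\nu\,\xi'(Y)}{\cos^2\alpha}+\hat\nu\,O(\Lambda^{-1}+\hat\nu),\qquad
 Y\mapsto Y+\hat\nu\,O(\Lambda^{-1}).
\end{equation}
It preserves $\oint I_2\,d\vphi_2$. On the section, $\partial I_2/\partial Y$ is a constant multiple of $\cos\alpha+\hat\nu\Xi\sin\alpha\ne0$. Thus $\cP$ preserves an area form and has the intersection property.

Moser's theorem applies with $y=-\xi'(Y)$ and $\gamma=\hat\nu/\cos^2\alpha$. It gives an invariant graph $Y=Y_0(\vphi_2)$ in the middle of the band. Its orbit is an invariant torus that blocks this branch of the energy surface. This proves Theorem~\ref{thm:local} for the flow.

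\subsection{Crossing the Tori}

We now include the remainder $f_*$. Let $\varsigma=e^{-c/\sqrt\eps}$ bound its vector field and the drift of $\hat H$ per unit time. Suppose that an orbit leaves the box within time $\varsigma^{-1/4}$. Until it does so, its energy stays within $\varsigma^{3/4}$ of the initial value $E$, so it must cross the band along a single branch.

Using $\vphi_1$ as the independent variable costs only a factor $O(\eps^{-1/2})$ in the errors. The successive values of $(\vphi_2,Y)$ on the section thus form a pseudo-orbit of $\cP$ or of $\cP^{-1}$, for the energy $E$, with errors $O(\varsigma^{2/3})$.

Let $\theta$ be the coordinate in which $\cP$ rotates the invariant graph. Let $\varrho$ be $Y-Y_0(\vphi_2)$ multiplied by a positive function of $\theta$, chosen so that the area form is a constant multiple of $(1+O(\varrho))\,d\varrho\wedge d\theta$. On the graph, $\cP$ has Jacobian one and acts as a rotation, so $\partial(\varrho\circ\cP)/\partial\varrho=1$ there. Consequently the pseudo-orbit obeys
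\[
 \varrho_{j+1}=\varrho_j+O(\varrho_j^2+\varsigma^{2/3})
\]
near the graph, with uniform constants.

Suppose that the crossing is toward positive $\varrho$. Since $\cP$ preserves each side of the graph, the point that follows the last one with $\varrho\le0$ has $\varrho\le C\varsigma^{2/3}$. From there it takes at least $c\,\varsigma^{-1/3}$ returns to reach $\varrho=\varsigma^{1/3}$, and each return takes at least unit time. This exceeds $\varsigma^{-1/4}$, which completes the proof of Theorem~\ref{thm:local}.

The condition on the cusp cannot be omitted. If $\lambda_0\rho_0^2+\mu_0=0$, take $\alpha=0$ and $T=T_0=\lambda_0I_1^2+2\lambda_0\rho_0I_1I_2^2$, and let $S_1$ be a multiple of $\sin2\pi\vphi_2$. The set $I_1=\vphi_2=0$ is invariant, and on it $I_2$ drifts at a constant speed of order $\eps$.

\section{Stability of All Orbits}\label{sec:global}

We now allow any initial action, with no assumption on its frequency.

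\begin{thm}\label{thm:global}
Assume (H1) and (H2). There are $a,\eps_0>0$, depending only on $T$, $\cD$ and $\sigma$, such that if
\[
 \eps\le\eps_0\qquad\text{and}\qquad \eps^{1/(4a)}\le\rho\le1/|\log\eps| ,
\]
then every orbit of $F$ with $I^{(0)}\in\cD$ satisfies
\[
 |I^{(n)}-I^{(0)}|\le\rho\qquad\text{for}\qquad|n|\le\exp(\rho^a/\sqrt\eps).
\]
One can take $a=70p^3$, with $p$ from Lemma~\ref{lem:loj}.
\end{thm}

The largest radius gives the time $\exp(\eps^{-1/2}|\log\eps|^{-a})$. The radius $\rho=\eps^b$ gives the exponent $1/2-ab$. We prepare the proof with two lemmas.

\subsection{Isolating a Resonance}

\begin{lem}\label{lem:iso}
Let $K$ be large. Any connected set in the frequency plane with diameter at least $K^{-4}$ contains a point $\omega$ with the following property. There is a primitive $(k,m)\in\Z^3$, $0<|k|\le K$, such that
\[
 |\ip{k'}{\omega}+m'|\ge K^{-6}\quad\text{for all }(k',m')\notin\Z(k,m),\ |k'|\le K .
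\]
\end{lem}

\begin{proof}
Distinct rational points with denominators at most $K^2$ are at least $K^{-4}$ apart. By connectedness we can choose $\omega$ at distance at least $K^{-4}/3$ from all of them.

Suppose that two independent vectors $(k,m)$ and $(k',m')$, with $|k|,|k'|\le K$, both have divisors smaller than $K^{-6}$ at $\omega$. Then $k,k'\neq0$. If $k$ and $k'$ are independent, the two resonance lines meet at a rational point with denominator at most $K^2$, within $2K^{-5}$ of $\omega$. If they are parallel, eliminating $\omega$ gives a nonzero integer of modulus less than $2K^{-5}$. Both are impossible. Hence all vectors with small divisors are multiples of one primitive vector. If there are none, any choice of $(k,m)$ will do.
\end{proof}

\subsection{Trapping by a Weakly Steep Hamiltonian}

The next lemma is Nekhoroshev's trapping argument, arranged so that a very weak form of steepness suffices.

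\begin{lem}\label{lem:trap}
Fix $C_0$ and $s$, let $\eps$ be small, and put
\[
 \mu=\exp(-|\log\eps|^5/C_0),\qquad \Delta=\exp(-C_0|\log\eps|^4).
\]
Let $h$ be real analytic on the complex ball $B(P,R)$, $\eps\le R\le1$, with first and second derivatives bounded by $C_0$. Let $f$ have norm at most $\mu$ on this ball, with angular width $s$. Assume that
\begin{itemize}
\item[(i)] $Dh$ maps each real path in $B(P,R/2)$ of diameter at least $R/8$ to a set of diameter at least $\eps$;
\item[(ii)] on each real segment in $B(P,R)$ of length $\eps^{10}$ and direction $w$, the function $\partial_wh$ varies by at least $2\Delta$.
\end{itemize}
Then no orbit of $h+f$ traces an action path in $B(P,R/2)$ of diameter at least $R/8$ within time $\exp(\eps^{-1/2})$.
\end{lem}

\begin{proof}
Suppose that there is such a path. Use (i) and Lemma~\ref{lem:iso} with $K=1/\eps$. We obtain a point $P'$ of the path and a vector $(k,m)$ such that all divisors of $h$ of order at most $K$, except those of multiples of $(k,m)$, are at least $\eps^6/2$ on the complex ball $B(P',\eps^8)$.

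Take a subarc from $P'$ to the sphere of radius $\eps^9$ about $P'$, staying inside that sphere. Apply Lemma~\ref{lem:avg} with $\cL=\Z(k,m)$ and $r=\eps^8/2$. The resonant term moves the actions only in the direction $w=k/|k|$. Hence the component orthogonal to $w$ changes along the subarc by at most
\[
 C\mu\eps^{-6}+C\mu e^{-c/\eps}\exp(\eps^{-1/2})\le\sqrt\mu .
\]
The subarc therefore passes within $\sqrt\mu$ of every point of a segment of length $\eps^{10}$ that starts at $P'$ and is parallel to $w$.

By (ii), $|\ip{k}{Dh}+m|\ge\Delta$ at some point $P''$ of this segment. On the complex ball $B(P'',\Delta\eps^2)$, all divisors of order at most $K$ are then at least $\Delta/2$. Since $\mu\ll\Delta^2\eps^3$, Lemma~\ref{lem:avg} applies there with $\cL=\{0\}$. It shows that an orbit that comes within $\sqrt\mu$ of $P''$ stays within $2\sqrt\mu\ll\Delta\eps^2$ of $P''$ for the whole time interval. This contradicts the size of the subarc.
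\end{proof}

\subsection{Choice of Scales}

Suppose that Theorem~\ref{thm:global} fails. Then an orbit of \Eq{eq:susp} traces an action path $\Gamma\subset\overline{B(I^{(0)},\rho)}$ of diameter at least $\rho$ within time $t_*=\exp(\rho^a/\sqrt\eps)$. For any $P\in\Gamma$ and $r\le\rho/2$, some subarc of $\Gamma$ joins $P$ to the sphere of radius $r$ about $P$ inside that sphere. Call it an \emph{$r$-arc from $P$}. Put
\[
 K=\rho^{-p},\qquad \beta=K^{-10p},\qquad
 \gamma=\frac{\sqrt\eps}{\beta},\qquad \gamma_1=\frac{\sqrt\eps}{\beta^3},\qquad \eta=\frac{\sqrt\eps}{\beta^5}.
\]
With $a=70p^3$, the assumptions on $\rho$ give
\begin{equation}\label{eq:sizes}
 K\ge|\log\eps|^5,\qquad \beta^{7p}=\rho^a\ge\eps^{1/4}.
\end{equation}
Since $\beta\to0$ as $\eps\to0$, any constant can be absorbed in a power of $\beta$.

By Lemma~\ref{lem:loj}(a), $\Omega(\Gamma)$ has diameter at least $1/K$. Lemma~\ref{lem:iso} gives $P_1\in\Gamma$ and a vector $(k,m)$ such that all other divisors of order at most $K$ are at least $K^{-6}/2$ on the complex ball $B(P_1,K^{-8})$. Define
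\[
 v=k/|k|,\qquad u(I)=\big(\ip{k}{\Omega(I)}+m\big)/|k| .
\]
The derivatives of $u$ are bounded independently of $(k,m)$. Applying Lemma~\ref{lem:loj}(b) to a $K^{-9}$-arc from $P_1$, we find $P_2\in\Gamma$ at which $|u|+\cN\ge K^{-9p}$. Hence
\begin{equation}\label{eq:nd}
 |u(I)|+\cN(I,v)\ge\beta\quad\text{on the real ball }B(P_2,\beta).
\end{equation}
We will show first that $\Gamma$ must follow the resonance $u=0$ very closely, and then that it cannot do so.

\subsection{Motion off the Resonance}\label{sec:off}

We claim that
\begin{equation}\label{eq:claim}
 |u(P)|<\gamma_1\quad\text{for every }P\in\Gamma\cap B(P_2,\beta/2).
\end{equation}
Apply Lemma~\ref{lem:avg} with $\cL=\{0\}$ and $r=c\gamma$ on the \emph{complex} domain
\[
 G=\{I\in\C^2:|I-P_2|<\beta,\ |u(I)|>\gamma\}.
\]
The divisors on $G_r$ are at least $\gamma/2$, and the smallness condition holds because $\beta^2\ll1/K$. We obtain $h+f_*$, where $h=T+g(I)$ is holomorphic on $G$, and there
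\begin{equation}\label{eq:gbounds}
 |g|\le C\eps,\qquad |Dg|\le C\beta\sqrt\eps,\qquad |D^2g|\le C\beta^2,\qquad \|f_*\|\le e^{-c|\log\eps|^5}.
\end{equation}
The actions are displaced by $O(\beta\sqrt\eps)\ll\gamma$.

Suppose that $P$ violates \Eq{eq:claim}. It suffices to verify (i) and (ii) of Lemma~\ref{lem:trap} on a ball $B(P,R)\subset G$ with $\gamma\le R\le\rho$. Indeed, the transform of an $R/4$-arc from $P$ then contradicts that lemma. There are two cases.

\medskip\noindent\emph{Far from the resonance: $|u(P)|\ge\beta^4$.} Take $R=\beta^5$. Then $B(P,2R)\subset G$. By Cauchy estimates and \Eq{eq:sizes}, the derivatives of $g$ up to order $p+1$ are at most $\sqrt\eps$ on $B(P,R)$. Condition (i) follows from Lemma~\ref{lem:loj}(a), since $(R/8)^p\ge\eps^{1/4}$. By Lemma~\ref{lem:loj}(c), on each segment in (ii) some $\partial_w^jh$ with $2\le j\le p$ is bounded away from zero. Taking finite differences shows that $\partial_wh$ varies by at least $c\eps^{10(p-1)}$, which gives (ii).

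\medskip\noindent\emph{Close to the resonance: $\gamma_1\le|u(P)|<\beta^4$.} Take $R=\gamma$. At each real point of $B(P,R)$,
\begin{equation}\label{eq:close}
 \gamma_1/2\le|u|\le2\beta^4,\qquad \cN\ge\beta/2,
\end{equation}
by \Eq{eq:nd}. In particular $|Q(P)w|\ge\beta/4$ for all real unit vectors $w$. Since $D^2h=Q(P)+O(\beta^2)$ on the ball, $Dh$ multiplies distances by at least $\beta/8$. This gives (i), because $\beta\gamma/64\ge\eps$.

To prove (ii), consider the segment $P_3+zw$, $0\le z\le\eps^{10}$, and put
\[
 \psi(z)=\partial_wh(P_3+zw)-\partial_wh(P_3).
\]
If $|\ip{w}{Q(P_3)w}|\ge\beta/4$, then $|\psi'|\ge\beta/8$ on the segment and we are done. Otherwise $w$ is nearly a null direction of the twist, and Cauchy estimates on $B(P,R)$ are too weak to compare the higher derivatives of $g$ with those of $T$. However, \Eq{eq:N} and \Eq{eq:close} now give $|\ip{v}{Q(P_3)w}|\ge\beta/4$, so the line is transverse to the resonance.

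Let $U(z)=u(P_3+zw)$. Then $|U'(0)|\ge\beta/4$, and $|U'(z)-U'(0)|\le|U'(0)|/2$ on the complex disk $|z|\le\beta^2$. By \Eq{eq:close}, $U$ has a real zero $z_0$ with
\[
 c\gamma/\beta^2\le|z_0|\le16\beta^3,
\]
and $|U(z)|\ge\beta|z-z_0|/8$ on the disk. Therefore $P_3+zw\in G$ throughout the annulus
\[
 8\gamma/\beta<|z-z_0|<\beta^2/2 ,
\]
and $\psi$ is holomorphic and bounded there.

Near the outer edge of the annulus, $T$ dominates $g$. Apply Lemma~\ref{lem:loj}(c) at $P_3+z_0w$ and Cauchy's inequality to the function $\partial_wT(P_3+zw)$, which is holomorphic in the whole disk. It differs from any given constant by at least $c\beta^{2p}$ somewhere on the circle $|z-z_0|=\beta^2/(2\mathrm e)$. By \Eq{eq:sizes} and \Eq{eq:gbounds}, $|\psi|\ge\eps$ at some point of this circle.

We carry this lower bound inward with Lemma~\ref{lem:prop} of Appendix~\ref{app:prop}. The substitution $z-z_0=\pm(8\gamma/\beta)\exp\zeta$ lifts $\psi$ to a strip $0<{\rm Re}\,\zeta<L$ with $3\le L\le|\log\eps|$. With the proper sign, the segment $[0,\eps^{10}]$ becomes a real interval in $[1,L-1]$ whose length is between $\eps^{10}$ and $1/2$. The circle corresponds to ${\rm Re}\,\zeta=L-1$, $|{\rm Im}\,\zeta|\le\pi$. The lemma gives
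\[
 \eps/C\le\Big(\max_{[0,\eps^{10}]}|\psi|/C\Big)^{c/|\log\eps|^3}.
\]
Thus $\max_{[0,\eps^{10}]}|\psi|\ge\exp(-C|\log\eps|^4)$. This proves (ii), and with it \Eq{eq:claim}.

\subsection{Motion along the Resonance}

Take a $\beta/4$-arc from $P_2$. By Lemma~\ref{lem:loj}(a) its frequencies form a set of diameter at least $(\beta/4)^p$. By \Eq{eq:claim} they lie within $\gamma_1$ of the line $\ip{k}{\omega}+m=0$. Their orthogonal projection onto this line therefore contains an interval of length $\beta^{p+1}$.

Suppose, say, that $|k_2|\ge|k_1|$. For an integer $j$, the points of the line with $\omega_1\in j^{-1}\Z$ are at most $\sqrt2/j$ apart and have denominators at most $jK$. Take $j=\lceil2\beta^{-p-1}\rceil$. We obtain a rational $\omega^*$ on the line and a point $P_4$ on the arc with
\[
 N\le\beta^{-p-2},\qquad |\Omega(P_4)-\omega^*|<\gamma_1 .
\]

Let $P_5=P_4+\eta w$ be the end of an $\eta$-arc from $P_4$. Both endpoints obey \Eq{eq:claim}, so
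\[
 |\ip{v}{Q(P_4)w}|\le2\gamma_1/\eta+C\eta\le3\beta^2 .
\]
Since $\cN(P_4,v)\ge\beta/2$ by \Eq{eq:nd}, it follows that $|\ip{w}{Q(P_4)w}|\ge\beta/3$. By Taylor's formula, the function $E(I)=T(I)-\ip{\omega^*}{I}$ satisfies
\begin{equation}\label{eq:lower}
 |E(P_5)-E(P_4)|\ge\frac{\beta\eta^2}{6}-\gamma_1\eta-C\eta^3\ge\frac{\eps}{7\beta^9}.
\end{equation}

On the other hand, \Eq{eq:rescond} holds on $G=B(P_4,2\eta)$ with $r=\eta$ and with $C\eta$ in place of $\eta$. The corresponding transformation moves the actions by $O(N\eps)$, which changes $E$ by $O(N\eta\eps)=O(\eps)$. Up to a constant, the energy \Eq{eq:resH} differs from $E$ by $O(\eps)$. Finally,
\[
 \frac{c}{N\eta}\ge\frac{c\beta^{p+7}}{\sqrt\eps}\ge\frac{\beta^{7p}}{\sqrt\eps}=\log t_* ,
\]
so by \Eq{eq:drift} this energy changes by $O(\eps)$ along the arc. Hence $|E(P_5)-E(P_4)|\le C\eps$, contradicting \Eq{eq:lower}. This proves Theorem~\ref{thm:global}.

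\subsection{Optimality}

Arnold's example is a time-periodic analytic perturbation of $T=|I|^2/2$, of size $\eps$. Bessi proved that, for a suitably small coupling, it has orbits whose actions change by an amount of order one within time $\exp(C/\sqrt\eps)$ \cite{Bes96}; see also \cite[\S1]{ZZ17}. After rescaling, its period map has the form \Eq{eq:gen} and satisfies (H1) and (H2). The exponent $1/2$ in Theorem~\ref{thm:global} therefore cannot be increased for this class of maps. We do not claim that it is attained for each individual $T$.

\section{Conclusion}

The energy-like invariant found by Dullin, Ivanov and Meiss at a resonant fold or cusp is conserved to exponential accuracy. Its level sets may be unbounded, but their branches are curved, and this curvature supplies a small twist. The resulting tori exist for every slope. They confine orbits to a box with sides of order $\eps^{1/2}$ and $\eps^{1/3}$ for the fold, or $\eps^{1/2}$ and $\eps^{1/4}$ for the generic cusp.

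The same invariant controls global transport. An orbit that drifts must stay very near a resonance of low order, and so must pass a rational frequency at which its motion would change the resonant energy. This passage takes a time $\exp(\eps^{-1/2})$, up to logarithms in the exponent, whatever the order of the twist singularities.

Several questions remain. We have not removed the logarithms from Theorem~\ref{thm:global}, and our value of $a$ is certainly not the best one. That theorem also excludes straight caustics that fail the Diophantine condition (H2), although Theorem~\ref{thm:local} covers them near a resonant fold. Finally, our argument uses the fact that the degenerate points on a resonance curve are isolated. In six or more dimensions they typically form curves or surfaces, along which an orbit might travel.

\appendix
\section{Appendix: The Averaging Lemma}\label{app:avg}

We prove Lemma~\ref{lem:avg} by the iteration of \cite{Pos93}. The norm is submultiplicative. Cauchy estimates show that, after a loss $(d,b)$ in the widths $(r,s)$,
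\[
 \|\{u,w\}\|\le C\|u\|\|w\|/(db).
\]
If $u$ is bounded on a domain whose widths are larger by $(r/4,s/4)$, the factor $1/(db)$ can be replaced by $1/(rb)+1/(sd)$.

Let $\Phi^\tau$ be the flow of $w$ at fixed $t$. To estimate a $j$-fold bracket, we spend half of the loss on the derivatives of $w$ and divide the rest into $j$ equal parts. Since $j^j\le\mathrm e^jj!$, the $j$th term of the Lie series is at most $(C\|w\|/(db))^j\|u\|$. Thus if $\|w\|\le c\,db$, the flow is defined after the loss and $\|u\circ\Phi^\tau\|\le2\|u\|$ for $|\tau|\le1$.

One averaging step acts on $h+g+f$, where $g=g_\cL$. Split $f=f^{\rm res}+u+f^{>}$, where $f^>$ contains the harmonics with $|k|>K$, and $f^{\rm res}$ and $u$ contain the remaining harmonics inside and outside $\cL$. Put
\[
 w_{km}=\frac{u_{km}}{2\pi i(\ip{k}{Dh}+m)} .
\]
Then $\|w\|\le\|f\|/\gamma$, the function $w$ is $C^1$ in $t$, and $\partial_tw+\ip{Dh}{\partial_\vphi w}=u$. Taylor's formula in the extended phase space shows that $\Phi^1$ transforms the Hamiltonian into $h+g_++f_+$, with
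\begin{equation}\label{eq:step}
 g_+=g+f^{\rm res},\qquad
 f_+=f^>+\int_0^1\{g+f-(1-\tau)u,\,w\}\circ\Phi^\tau\,d\tau .
\end{equation}

Make the first step with $g=0$ and loss $(r/4,s/4)$. It gives a resonant term $g_1$, with norm at most $\mu$ on the original domain, and a remainder of norm at most
\[
 \mu_1=C\mu\big(\mu/(\gamma r)+e^{-Ks}\big).
\]
Then make $n=\lfloor c_1K\rfloor$ further steps, each with loss $(r,s)/(4n)$. Suppose inductively that $\|f\|\le\mu_1$ and $\|g-g_1\|\le2\mu_1$. Using the improved bracket estimate for $g_1$, \Eq{eq:step} gives
\[
 \|f_+\|\le\Big(e^{-\pi Ks/(2n)}+\frac{C\mu n}{\gamma r}+\frac{C\mu_1n^2}{\gamma r}\Big)\|f\| .
\]
The first term in parentheses is at most $1/4$ if $c_1$ is small. The other two are small because $\mu K/(\gamma r)\le c$; the last of them also ensures the condition $\|w\|\le c\,db$. Hence $\|f\|$ is halved at each step, the induction continues, and the final remainder is at most $2^{-n}\mu_1$.

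The bounds on $g$ follow by summing the increments. Since $n\mu_1\le C\mu$, the total displacements are at most $C\mu/\gamma$ in the actions and $C\mu/(\gamma r)$ in the angles. The same bounds hold for the inverse flows, and $C\mu/\gamma<r/4$, which gives the statement about the image.

\section{Appendix: Propagation of Smallness}\label{app:prop}

The following is a case of the classical two-constants theorem, with explicit dependence on the width of the strip.

\begin{lem}\label{lem:prop}
Let $\psi$ be holomorphic with $|\psi|\le1$ on the strip $0<{\rm Re}\,\zeta<L$, where $L\ge3$. Suppose that $|\psi|\le\mu<1$ on a real interval in $[1,L-1]$ of length $\ell\le1/2$. Then
\[
 |\psi(\zeta)|\le\mu^{c/(L^2\log(L/\ell))}\qquad\text{for }{\rm Re}\,\zeta=L-1,\ |{\rm Im}\,\zeta|\le\pi ,
\]
where $c$ is an absolute constant.
\end{lem}

\begin{proof}
The Green function of the strip with a real pole $t$, evaluated at $\zeta=x+iy$, is
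\[
 \frac12\log\left(1+\frac{\sin(\pi x/L)\,\sin(\pi t/L)}{\sin^2\big(\pi(x-t)/2L\big)+\sinh^2(\pi y/2L)}\right).
\]
Let $V(\zeta)$ be its average over $t$ in the given interval. This function is continuous, harmonic off the interval, and tends to zero at the boundary of the strip and at infinity. The Green function is at most $\frac12\log(1+L^2/(x-t)^2)$, so $V\le V_0=C\log(L/\ell)$.

The maximum principle, applied off the interval, gives $\log|\psi|\le(V/V_0)\log\mu$. At the points in the statement, each sine in the numerator is at least $2/L$ and the denominator is bounded. Hence $V\ge c/L^2$ there, and the estimate follows.
\end{proof}

\end{document}
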